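\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Beyond Nilpotency:\\ Solvable Groups Generated by Bireversible Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every virtually solvable group generated by a bireversible
Mealy automaton is an extension of a locally finite group of finite
exponent by a virtually abelian group, whatever its derived length. In
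particular, all its torsion-free subgroups and quotients are virtually
abelian.
\end{abstract}

\section*{}

Call a group \emph{bireversible} if some bireversible Mealy automaton
generates it. Little is known about which groups are bireversible.
Klimann~\cite{Kli} proved that a bireversible group with an element of
infinite order grows exponentially, and deduced that no infinite
virtually nilpotent group is bireversible. Francoeur and
Mitrofanov~\cite{FM} found free subsemigroups under the same hypothesis.
Francoeur~\cite{Fra25} then showed that cyclic subgroups of bireversible
groups are undistorted, and infinite polycyclic groups are excluded
in~\cite[Proposition~3.18]{Exact}.

Infinite solvable bireversible groups do exist. Among them are the
lamplighter groups $A\wr\Z$, with $A$ non-trivial, finite and
abelian~\cite{BDR,Fra23}, and affine arithmetic groups over function
fields constructed by Caprace and Vast~\cite{CV}. Each of these examples
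has a normal subgroup of finite exponent with an abelian quotient. We
prove that, up to finite index, this is true of every virtually solvable
bireversible group. The obstructions above do not reach this far, because
they say nothing about the quotients of a bireversible group by its
torsion normal subgroups.

The proof is an induction on the size of the alphabet. It rests on a
quotient construction which is valid for all bireversible groups. The
part of the group lost at each step turns out to be linear over a
function field, up to finite index and finite exponent. The
classification of finite simple groups is used once. We do not settle the
conjecture that every infinite bireversible group has an element of
infinite order~\cite{GK}, and our theorem does not cover amenable groups
in general.

Section~\ref{sec-basic} translates bireversible automata into groups
acting on trees and introduces compatible subgroups.
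Section~\ref{sec-quot} shows how to divide by such a subgroup.
Section~\ref{sec-layers} finds compatible subgroups of two simple kinds
and measures what is lost when dividing by them. The main theorem and its
consequences are in Section~\ref{sec-main}.

\section{Basic notions}\label{sec-basic}

Two subgroups of a group $\Lambda$ are \emph{commensurable} if their
intersection has finite index in both. A subgroup is \emph{commensurated}
if it is commensurable with all its conjugates. Our trees are locally
finite and have oriented edges, and their automorphisms preserve the
orientation. If $H$ acts on a tree, $H_x$ is the stabilizer of the vertex
$x$, and $H^\circ$ is the subgroup generated by all the $H_x$. The
\emph{local orbits} of a group fixing $x$ are its orbits on the
neighbours of $x$.

\subsection{Bireversible automata and their trees}

A \emph{Mealy automaton} $\mathcal A=(Q,\Sigma,\delta,\rho)$ consists of
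two non-empty finite sets and of maps $\delta_i\colon Q\to Q$ for
$i\in\Sigma$ and $\rho_q\colon\Sigma\to\Sigma$ for $q\in Q$. It is
\emph{bireversible} if all these maps, and the map
$(q,i)\mapsto(\delta_i(q),\rho_q(i))$, are bijections. The rule
$\rho_q(i\mathbf s)=\rho_q(i)\rho_{\delta_i(q)}(\mathbf s)$ then extends
each $\rho_q$ to a permutation of $\Sigma^*$. These permutations generate
the group $\langle\mathcal A\rangle$.

For $d\geq1$, let $T_d$ be the tree with $d$ incoming and $d$ outgoing
edges at each vertex, and fix a vertex $o$. A group of automorphisms is
\emph{regular} if it acts simply transitively on the vertices. It is then
free of rank $d$. A \emph{pair of degree $d$} consists of groups
$K\leq\Lambda\leq\Aut(T_d)$ such that $K$ is regular, $K$ is
commensurated in $\Lambda$, and $G=\Lambda_o$ is finitely generated. We
call $G$ the \emph{group of the pair}. It is commensurated in $\Lambda$,
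and $\Lambda=GK=KG$.

We use the following known description~\cite{MNS,GM}; see also
\cite[Theorems~3.5 and~3.6]{BK} and \cite[Section~2]{Fra25}. If
$\mathcal A$ is bireversible, then in the group
\[\pi(\mathcal A)=\langle Q,\Sigma\mid qi=\rho_q(i)\delta_i(q)\rangle\]
the sets $Q$ and $\Sigma$ freely generate subgroups $F_Q$ and $F_\Sigma$.
Every element is uniquely a product of an element of $F_\Sigma$ and an
element of $F_Q$, and $F_\Sigma$ is commensurated. The action on
$\pi(\mathcal A)/F_Q$ is an action on the oriented Cayley tree of
$F_\Sigma$, in which the image of $F_Q$ is isomorphic to
$\langle\mathcal A\rangle$.

\begin{lemma}\label{lem-sub}
Let $(K,\Lambda)$ be a pair with group $G$, and let $S\subseteq G$ be
finite. There is a finite set $Q$ with $S\subseteq Q\subseteq G$ and
$KQK\cap G=Q$ which generates $\langle K,S\rangle\cap G$. In particular,
$(K,\langle K,S\rangle)$ is a pair.
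\end{lemma}

\begin{proof}
The set $Y=K(S\cup S^{-1}\cup\{1\})K$ is a finite union of cosets $gK$,
and each of them meets $G$ exactly once. So $Q=Y\cap G$ is finite and
symmetric, and $KQ\subseteq Y=QK$. It follows that
$\langle K,S\rangle=\langle Q\rangle K$.
\end{proof}

\begin{lemma}\label{lem-dict}
A group is generated by a bireversible automaton over $d$ letters if and
only if it is isomorphic to the group of a pair of degree $d$.
\end{lemma}

\begin{proof}
The description above gives one implication. Conversely, take a pair, and
apply Lemma~\ref{lem-sub} to a finite generating set of $G$ to get $Q$.
Let $\Sigma$ be the set of $i\in K$ such that there is an edge from $o$
to $io$. The origins of the edges entering $o$ are the vertices
$i^{-1}o$. Consider the equation
\[qi=jq'\qquad(q,q'\in Q,\ i,j\in\Sigma).\]
Given $(q,i)$, it has exactly one solution: $j$ is determined by
$jo=qio$, and $q'=j^{-1}qi$ lies in $KQK\cap G=Q$. Rewrite the equation
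as $q^{-1}j=iq'^{-1}$, as $q'i^{-1}=j^{-1}q$ and as
$q'^{-1}j^{-1}=i^{-1}q^{-1}$. This shows in the same way that each of
$(q,j)$, $(q',i)$ and $(q',j)$ determines exactly one solution. So the
equation defines a bireversible automaton $\mathcal A$. The natural
homomorphism $\pi(\mathcal A)\to\Lambda$ identifies the two trees, since
$F_\Sigma$ is regular on both. Hence
$\langle\mathcal A\rangle\cong\langle Q\rangle=G$.
\end{proof}

\begin{lemma}\label{lem-reg}
Let $H$ be a vertex-transitive group of automorphisms of a tree with at
least one edge. If the vertex stabilizers are finite, then the tree is
some $T_d$, and $H$ has a regular subgroup of finite index.
\end{lemma}

\begin{proof}
The elements $h\in H$ with an edge from $o$ to $ho$ form a finite set.
Partition it according to $ho$, and also according to $h^{-1}o$. All the
blocks have size $|H_o|$. So both partitions have the same number $d$ of
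blocks, and they have a common transversal $\Sigma$ by K\H onig's
theorem. The map $w\mapsto wo$ from the Cayley tree of $F_\Sigma$ to our
tree is locally bijective, hence is an isomorphism. So
$\langle\Sigma\rangle$ is regular, of index $|H_o|$.
\end{proof}

\begin{lemma}\label{lem-local}
Let $H'\leq H$ act on a tree. Suppose that $H'_x$ and $H_x$ have the same
local orbits for every vertex $x$. Then $H^\circ=H'^\circ H_x$ for every
$x$. In particular, $H^\circ$ and $H'^\circ$ have the same orbits on
vertices.
\end{lemma}

\begin{proof}
For adjacent vertices we have $H_x=H'_x(H_x\cap H_y)$. So the set
$H'^\circ H_x$ does not depend on $x$. It is therefore stable under right
multiplication by every $H_x$, and equals $H^\circ$.
\end{proof}

\subsection{Compatible subgroups}

We recall some classical facts~\cite{Rob}. A finite conjugacy-invariant
set of elements of finite order generates a finite group (Dietzmann). A
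group whose centre has finite index has a finite derived subgroup
(Schur). Every group $H$ has a largest locally nilpotent normal subgroup
$\HP(H)$, and $\HP(H')=\HP(H)\cap H'$ when $H'$ is normal in $H$
(Hirsch--Plotkin). We write $\FC(H)$ for the subgroup of elements with
finitely many conjugates, and $Z(H)$ for the centre.

\begin{lemma}\label{lem-comm}
If $H$ is commensurated in $\Lambda$, then so are $\HP(H)$ and
$Z(\FC(H))$.
\end{lemma}

\begin{proof}
It suffices to show that replacing $H$ by a subgroup $H'$ of finite index
gives commensurable results. Let $H''\leq H'$ be normal and of finite
index in $H$. Both $\HP(H)$ and $\HP(H')$ meet $H''$ in $\HP(H'')$. Next,
$B'=\FC(H')$ equals $B\cap H'$, where $B=\FC(H)$. We have
$Z(B)\cap B'\leq Z(B')$. Finally, a finite transversal of $B'$ in $B$ is
centralized by a subgroup of finite index of $Z(B')$, and this subgroup
lies in $Z(B)$.
\end{proof}

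Fix a pair $(K,\Lambda)$ with group $G$. A subgroup $J\leq G$ is
\emph{compatible} if it is the intersection of $G$ with a normal subgroup
of $\Lambda$. It is then normal in $G$ and commensurated in $\Lambda$.
Its normal closure $M$ in $\Lambda$ satisfies $M\cap G=J$ and
$M=M^\circ$. We put $J_x=M_x$. If $J\neq1$, then $J$ moves a neighbour of
$o$: otherwise $J_x$ would not depend on $x$, and would fix the whole
tree.

For a normal subgroup $R$ of $G$, let $R^+$ be the preimage in $G$ of the
union of the finite normal subgroups of $G/R$.

\begin{lemma}\label{lem-compat}
\begin{enumerate}
\item[(a)] Let $X\subseteq\Lambda$ be invariant under conjugation. If
$X\cap G$ is a subgroup, then it is compatible.
\item[(b)] If $R$ is normal in $G$ and commensurated in $\Lambda$, then
$R^+$ is compatible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Bass--Serre theory~\cite{Ser}, $\Lambda$ is the fundamental group
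of a graph of groups whose only vertex group is $G$. Divide the vertex
group and the edge groups by their intersections with $X$. The edge maps
remain injective, so $G/(X\cap G)$ embeds in the new fundamental group.
The kernel of the map from $\Lambda$ to this group therefore meets $G$ in
$X\cap G$.

(b) Let $X$ be the union of the subgroups $R'\leq\Lambda$ which are
commensurable with $R$ and are normalized by a subgroup commensurable
with $G$. This set is invariant under conjugation and contains $R^+$. For
such an $R'$, the image of $R'\cap G$ in $G/R$ is finite and has finitely
many conjugates. So $R'\cap G\leq R^+$ by Dietzmann's lemma, and (a)
applies.
\end{proof}

\section{Dividing by a compatible subgroup}\label{sec-quot}

In this section $(K,\Lambda)$ is any pair, with tree $T$ and group $G$.
We fix a compatible subgroup $J$, with normal closure $M$. Since
$M=M^\circ$, the quotient $\bar T=M\backslash T$ is a
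tree~\cite[I.5.4]{Ser}. The group $\bar\Lambda=\Lambda/M$ acts on it, and
the stabilizer of the image $\bar o$ of $o$ is $G/J$. The kernel of this
action has the form $C/J$. We call $C$ the \emph{saturation} of $J$. It
is compatible and has the same local orbits as $J$, so
\begin{equation}\label{eq-sat}
C_x=J_x(C_x\cap C_y)\qquad\text{for adjacent vertices $x$ and $y$.}
\end{equation}
To obtain a new pair, we must prove that the image $\bar K$ of $K$ in
$\bar\Lambda$ has finite vertex stabilizers.

\subsection{A spectral lemma}

The next argument is in the spirit of the averaging methods used for
commensurators and lattices in products~\cite{Sha,BaSh}.

\begin{lemma}\label{lem-spec}
Let $K_1=K,K_2,\dots,K_n$ be conjugates of $K$ in $\Lambda$, and put
$L_i=K_i\cap M$. Some orbit of $\langle L_1,\dots,L_n\rangle$ on the
vertices of $T$ is a finite union of orbits of $L_1$.
\end{lemma}

\begin{proof}
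Put $K_*=\bigcap_iK_i$ and $L_*=K_*\cap M$. Let $P$ be the operator of
the lazy simple random walk on the connected regular graph
$Y=L_*\backslash T$, acting on $\ell^2(Y)$. It is self-adjoint and
positive semidefinite. Let $\varrho>0$ be its norm.

The orbits of $L_i$ induce a partition of the vertices of $Y$ into
classes of finite size $c_i=[L_i:L_*]$. Let $\Pi_i$ be the averaging
operator over these classes. It is an orthogonal projection whose range
is preserved by $P$, so it commutes with $P$. The group $K_*$ acts on $Y$
with finitely many orbits and preserves each partition. Hence the classes
have bounded diameter. We can therefore choose $m\geq1$ and
$0<\varepsilon\leq\varrho^m/2$ such that all the operators
\[B_i=P^m-\varepsilon\Pi_i\]
have non-negative entries.

On the range of $\Pi_i$, the norm of $B_i$ is at most
$\varrho^m-\varepsilon$. Every $\varphi\in\ell^2(Y)$ satisfies
$|\varphi|\leq c_i\Pi_i|\varphi|$ pointwise. So for all $s\geq1$,
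\[\|B_i^s\varphi\|\leq c_i\bigl\|B_i^s\Pi_i|\varphi|\bigr\|
\leq c_i(\varrho^m-\varepsilon)^s\|\varphi\|.\]
As $B_i$ is self-adjoint, this gives $\|B_i\|\leq\varrho^m-\varepsilon$.
On the kernel of $\Pi_i$ we have $B_i=P^m$. Hence the spectral subspace
of $P^m$ for the interval $(\varrho^m-\varepsilon,\varrho^m]$, which is
non-zero, lies in the range of every $\Pi_i$.

A non-zero vector of this subspace lifts to a function on $T$ which is
invariant under all the $L_i$ and is square-summable modulo $L_*$. An
orbit on which it does not vanish is a finite union of orbits of $L_*$,
hence of $L_1$.
\end{proof}

\subsection{The quotient pair}

\begin{proposition}\label{prop-quot}
With the notation above:
\begin{enumerate}
\item[(a)] $J$ has finite index in $G\cap MK$;
\item[(b)] if $J\neq1$, then $G/C$ is the group of a pair of smaller
degree;
\item[(c)] each element of $C/J$ is centralized in $\bar\Lambda$ by a
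subgroup of finite index of $\bar K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $L=K\cap M$. The group $D=(G\cap MK)/J$ is the stabilizer of
$\bar o$ in $\bar K=K/L$. Choose a finite set $S\subseteq J$ such that
$\langle S\rangle$ has the same local orbits as $J$. Put
$\Lambda'=\langle K,S\rangle$ and $M'=M\cap\Lambda'$. By
Lemma~\ref{lem-local}, $M'$ and $M$ have the same orbits. So
\[D=\{k\in K\mid ko\in M'o\}/L\]
is the image of $\Lambda'_o$ in $\Lambda'/M'=\bar K$. By
Lemma~\ref{lem-sub}, $D$ is finitely generated.

Let $N\leq M'$ be the normal closure of $L$ in $\Lambda'$, and put
$D_N=\{k\in K\mid ko\in No\}/L$. It is enough to show that $D_N$ is
locally finite and has finite index in $D$.

Since $K$ is commensurated, a conjugate of $L$ has only finitely many
conjugates under $K$. So $N$ is a directed union of subgroups $N'\geq L$
which are normalized by $K$ and generated by finitely many conjugates of
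$L$. The group $K$ permutes the orbits of $N'$ transitively and
normalizes $L$. By Lemma~\ref{lem-spec}, $N'o$ is therefore a finite
union of orbits of $L$. So $\{k\in K\mid ko\in N'o\}/L$ is a finite
group, and $D_N$ is locally finite.

For the index we follow Trofimov's treatment of bounded
automorphisms~\cite{Tro}. If $g\in M'$ and $k\in K\cap g^{-1}Kg$, then
$gkg^{-1}k^{-1}\in K\cap M\leq N$. So modulo $N$, each element of $M'$ is
centralized by a subgroup of finite index of $K$. The group $M'/N$ is
generated by the $K$-conjugates of the elements of $S$, and there are
finitely many of these modulo $N$. Hence $M'/N$ is centralized by a
single subgroup $K'$ of finite index in $K$.

Let $H$ be the permutation group induced by $M'$ on the vertices of the
connected locally finite graph $N\backslash T$. It commutes with $K'$,
which has finitely many orbits. So each element of $H$ has bounded
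displacement, and is determined by its restriction to a fixed finite set.
It follows that the vertex stabilizers and the conjugacy classes of $H$
are finite. Moreover, $H$ is generated by finitely many elements which
each fix a vertex. By Dietzmann's lemma, $H$ is finite. Thus $M'o$ is a
finite union of orbits of $N$. The group $D$ permutes these orbits, and
$D_N$ is the stabilizer of one of them.

(b) By (a) and Lemma~\ref{lem-reg}, $\bar T$ is some $T_{d'}$, and the
image of $K$ in $\Aut(\bar T)$ has a regular subgroup of finite index.
Together with the image of $\Lambda$, this subgroup forms a pair with
group $G/C$. The degree decreases because $J$ moves a neighbour of $o$.

(c) Let $c\in C/J$. For $k\in\bar K\cap c^{-1}\bar Kc$, the commutator
$ckc^{-1}k^{-1}$ lies in $\bar K\cap(C/J)$, which is contained in the
finite group $D$. So $c$ has finitely many conjugates under $\bar K$.
\end{proof}

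\section{Two kinds of compatible subgroups}\label{sec-layers}

From now on $(K,\Lambda)$ is a pair of degree $d$ whose group $G$ is
virtually solvable and non-trivial.

\subsection{Finite normal subgroups}

The union of the finite normal subgroups of $G$ is compatible, by
Lemma~\ref{lem-compat}(b) with $R=1$.

\begin{proposition}\label{prop-finite}
The saturation $C$ of the union $J$ of the finite normal subgroups of $G$
has finite exponent.
\end{proposition}

\begin{proof}
Choose a finite normal subgroup $F$ of $G$ with the same local orbits as
$J$, and let $F_x$ be its conjugate at the vertex $x$. Put
$e=|F|\cdot|\Aut(F)|$. Let $x$ and $y$ be adjacent. By~\eqref{eq-sat},
each $c\in C_x$ can be written $c=fc'$ with $f\in F_x$ and
$c'\in C_x\cap C_y$. Since $c'$ normalizes $F_x$, we have $c^e=c'^e$. So
the set of $e$-th powers of elements of $C_x$ does not depend on $x$. Its
elements fix the whole tree, hence are trivial.
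\end{proof}

\subsection{Finding an abelian compatible subgroup}

We need the following result of Klimann.

\begin{theorem}[\cite{Kli}]\label{thm-kli}
A virtually nilpotent bireversible group is finite.
\end{theorem}

We also use a standard consequence of the classification of finite simple
groups: for each $\kappa$, only finitely many finite simple groups have
an order with no prime divisor larger than $\kappa$. The next proof
counts the changes of local action along a normal series. This device is
familiar from the theory of locally compact groups~\cite{BM,CM}.

\begin{lemma}\label{lem-variety}
The group $G$ has a non-trivial, locally finite, compatible subgroup in
which every locally nilpotent subgroup is nilpotent.
\end{lemma}

\begin{proof}
The subgroup $J=\HP(G)^+$ is compatible by Lemmas~\ref{lem-comm}
and~\ref{lem-compat}. It is non-trivial and locally virtually nilpotent.
Let $M$ be its normal closure. For a finite set $S\subseteq J$, put
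$\Gamma=\langle K,S\rangle$. The group $\Gamma_o$ is bireversible by
Lemmas~\ref{lem-sub} and~\ref{lem-dict}. By
Proposition~\ref{prop-quot}(a), $\Gamma_o\cap J$ has finite index in it.
So $\Gamma_o$ is virtually nilpotent, hence finite by
Theorem~\ref{thm-kli}. In particular $J$ is locally finite. Note that $M$
lies in the directed union of the groups $\Gamma$.

Let $K^*$ be the normal core of $K$ in $\Gamma$. Then
$|\Gamma/K^*|=|\Gamma_o|\cdot[K:K^*]$. We bound the prime divisors of
this number independently of $S$. If a group acts on a connected graph of
valency at most $\kappa$ and fixes a vertex, then the permutation group
it induces on a ball around that vertex has an order with no prime
divisor larger than $\kappa$. This applies to $\Gamma_o$ acting on the
tree. It also applies to $K$ acting on $\Lambda/K$, where $gK$ is joined
to the cosets contained in $gQK$, with $Q$ a generating set of $G$ as in
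Lemma~\ref{lem-sub}. The group $K/K^*$ is the one induced on the finite
subset $\Gamma/K$, so we have the required bound.

Consequently there is a finite group $\Phi$ containing a copy of every
composition factor of every $\Gamma/K^*$. We may assume that it also
contains the quotient of $G$ by a solvable normal subgroup of finite
index. Let $\V$ be the variety of groups generated by $\Z$ and $\Phi$,
and write $\V(H)$ for the corresponding verbal subgroup of a group $H$.
Then $\V^\ell(G)=1$ for some $\ell\geq1$, and the chief factors of each
$\Gamma/K^*$ belong to $\V$. For a group $H$ acting on the tree, put
\[\theta(H)=\V(H^\circ).\]
This operation is monotone, and it commutes with conjugation and with
directed unions.

We claim that $\theta^n(\Gamma)\leq K^*$ for $n=2d(\ell+1)$. Lift a chief
series of $\Gamma/K^*$ to a series $\Gamma=N_0>N_1>\dots>N_s=K^*$. Then
$\theta(N_a)\leq N_{a+1}$ for each $a<s$. The partition into local orbits
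of $(N_a)_o$ becomes finer as $a$ grows. So the series splits into at
most $2d$ intervals on which this partition is constant. If $[a,b]$ is
such an interval, Lemma~\ref{lem-local} shows that $N_a^\circ/N_b^\circ$
is a quotient of $(N_a)_o\leq G$. Hence
$\theta^\ell(N_a)\leq\V^\ell(N_a^\circ)\leq N_b$. The claim follows.

As $n$ does not depend on $S$, we get $\theta^n(M)\cap G=1$. Let $j$ be
the largest integer such that $J'=\theta^j(M)\cap G$ is non-trivial. This
subgroup of $J$ is compatible, and it belongs to $\V$ because
$\V(J')\leq\theta^{j+1}(M)\cap G=1$.

A finite group in $\V$ is a section of some $\Z^r\times\Phi^t$. If it is
nilpotent, its class exceeds by at most one the largest class of a Sylow
subgroup of $\Phi$. So the locally nilpotent subgroups of $J'$ are
nilpotent.
\end{proof}

\begin{proposition}\label{prop-exists}
If $G$ has no non-trivial finite normal subgroup, then it has a
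non-trivial compatible subgroup which is an elementary abelian $p$-group
for some prime $p$.
\end{proposition}

\begin{proof}
Let $J'$ be given by Lemma~\ref{lem-variety}. It is infinite and
virtually solvable, so $R=\HP(J')$ is non-trivial. It is also nilpotent.
Hence $A=Z(\FC(R))$ contains $Z(R)\neq1$. The group $A$ is abelian,
torsion and normal in $G$. It is commensurated in $\Lambda$ by
Lemma~\ref{lem-comm}.

The elements of $\Lambda$ which centralize a subgroup of finite index of
$A$ form a normal subgroup of $\Lambda$. Let $B$ be its intersection with
$A^+$. Then $B$ is compatible and torsion, and it contains $A$. It is a
directed union of normal subgroups $B'$ of $G$ containing $A$ with finite
index. The centre of such a $B'$ has finite index. So $[B',B']$ is finite
by Schur's theorem, hence trivial. Thus $B$ is abelian. For a suitable
prime $p$, the subgroup $\{b\in B\mid b^p=1\}$ is non-trivial, and it is
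compatible by Lemma~\ref{lem-compat}(a).
\end{proof}

\subsection{The saturation of an abelian compatible subgroup}

Suppose that $G$ has non-trivial compatible elementary abelian
$p$-subgroups. Among them, choose $J$ with as many local orbits as
possible. Define $M$, $\bar T$, $\bar\Lambda$ and $C$ as in
Section~\ref{sec-quot}. Our aim is to show that $C$ is linear in
characteristic $p$, up to finite index and finite exponent.

The group $E=M/[M,M]$ is a vector space over $\Fp$, on which
$\bar\Lambda$ acts by conjugation. For a vertex $v$ of $\bar T$, let
$E_v$ be the image of $J_x$, where $x$ is any lift of $v$. These
subspaces span $E$. We have $\lambda E_v=E_{\lambda v}$, so $C$ preserves
each of them.

By Bass--Serre theory, $M$ is the tree product of its vertex stabilizers
along $\bar T$. So $E$ is the colimit of a tree of vector spaces with
injective edge maps. In such a colimit the vertex spaces embed, and two
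adjacent ones meet exactly in the edge space, as one sees by adding one
vertex at a time. Thus $J_x\to E_v$ is an isomorphism, and for adjacent
vertices it maps $J_x\cap J_y$ onto $E_v\cap E_w$. We identify $J$ with
$E_{\bar o}$.

\begin{lemma}\label{lem-module}
\begin{enumerate}
\item[(a)] $\bigcap_vE_v=0$.
\item[(b)] If $c\in C$ acts trivially on $E$, then $c^p=1$.
\item[(c)] There is a finitely generated $K$-submodule $E'$ such that
$E=E'+J$, the intersection $E'\cap J$ is finite, and $K$ has finite
orbits on $E/E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A vector in the intersection has one representative in each $J_x$.
The representatives at adjacent vertices are equal, so they fix the whole
tree.

(b) Let $c\in C_x$ act trivially on $E$, and write $c=jc'$ as
in~\eqref{eq-sat}. Then $c'$ also acts trivially, so it commutes with
$j$, and $c^p=c'^p$. The set of $p$-th powers of these elements of $C_x$
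is therefore independent of $x$, hence trivial.

(c) Let $S\subseteq J$ be finite and such that $\langle S\rangle$ has the
same local orbits as $J$. Put $\Gamma=\langle K,S\rangle$. By
Lemma~\ref{lem-sub} and Proposition~\ref{prop-quot}(a), $\Gamma\cap J$ is
finitely generated, hence finite. By Lemma~\ref{lem-local},
$\Gamma\cap M$ is transitive on the lifts $x$ of each vertex $v$. So the
image $F_v$ of $\Gamma\cap J_x$ in $E_v$ does not depend on the lift. The
sum $E(S)=\sum_vF_v$ is the $K$-submodule generated by $F_{\bar o}$. For
adjacent vertices $v$ and $w$ we have
\[F_v\cap E_w=F_w\cap E_v\qquad\text{and}\qquad E_v=F_v+(E_v\cap E_w).\]
So $E/E(S)$ is the colimit of the spaces $E_v/F_v$, with bijective edge
maps. Hence $E=E(S)+J$ and $E(S)\cap J=F_{\bar o}$.

Fix $S$ and put $E'=E(S)$. For $j\in J$, the $K$-module $E(S\cup\{j\})$
contains $j$ and $E'$, and has a finite intersection with $J$. So it is
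finite modulo $E'$, and the orbit of $j$ in $E/E'$ is finite.
\end{proof}

Let $\Delta$ be the image of $C$ in $\GL(E)$. Let $\Delta_0$ be the
subgroup acting trivially on $E_v/(E_v\cap E_w)$ for all adjacent $v$ and
$w$. These quotients have at most $d$ elements, so $\Delta/\Delta_0$ has
finite exponent. If $\Delta_0$ is finite, then $C$ has finite exponent by
Lemma~\ref{lem-module}(b).

\emph{In the next three lemmas we assume that $\Delta_0$ is infinite.}
Being virtually solvable, it then has a non-trivial abelian
characteristic subgroup $A$. Let $\R$ be the commutative $\Fp$-algebra of
endomorphisms of $E$ spanned by $A$. Let $\m\neq0$ be its ideal generated
by the elements $a-1$, for $a\in A$. The group $\bar\Lambda$ acts on $\R$
by conjugation and preserves $\m$. By Proposition~\ref{prop-quot}(c), the
orbits of $K$ on $\R$ are finite. By definition of $\Delta_0$,
\begin{equation}\label{eq-deep}
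\m^nE_v\subseteq E_w\qquad\text{if $v$ and $w$ are at distance at most $n$.}
\end{equation}
With Lemma~\ref{lem-module}(a), this shows that $1-r$ is injective on
each $E_v$ for every $r\in\m$.

For a $K$-invariant set $X\subseteq\R$, put $\Ann X=\{j\in J\mid Xj=0\}$.

\begin{lemma}\label{lem-ann}
Let $X$ and $Y$ be $K$-invariant subsets of $\R$.
\begin{enumerate}
\item[(a)] If $\Ann X\subseteq\Ann Y$ and both groups have the same local
orbits, then they are equal. So a chain of such annihilators has at most
$2d$ terms.
\item[(b)] If $X$ is $\bar\Lambda$-invariant and has a non-zero element,
then $\Ann X=0$.
\item[(c)] If $\Ann Y\neq0$ and each element of $X$ is nilpotent on
$\Ann Y$, then $\Ann X\neq0$.
\end{enumerate}
In particular, $\R$ has no non-zero nilpotent element.
\end{lemma}

\begin{proof}
(a) Let $U_v$ be the annihilator of $Y$ in $E_v$. Translate the
hypothesis by $K$: for adjacent $v$ and $w$, each vector of $U_v$ is the
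sum of a vector killed by $X$ and a vector of $U_v\cap U_w$. So the set
$XU_v$ does not depend on $v$. It is zero by Lemma~\ref{lem-module}(a).

(b) The vectors of $E$ killed by $X$ form a $\bar\Lambda$-submodule, so
$\Ann X$ is compatible. Suppose it is non-zero. By the choice of $J$, it
has the same local orbits as $J=\Ann\{0\}$, so it equals $J$ by (a). Then
$X$ kills every $E_v$, which is a contradiction.

(c) If $X'\subseteq X$ is finite and $K$-invariant, then
$\Ann(X'\cup Y)\neq0$, because finitely many commuting nilpotent
operators have a non-zero common kernel. By (a) there is a smallest such
annihilator, and it equals $\Ann(X\cup Y)$.

For the last assertion, apply (b) and (c) to the nilradical of $\R$, with
$Y=\{0\}$.
\end{proof}

\begin{lemma}\label{lem-u}
Some $u\in\m$ commutes with $K$ and is injective on every $E_v$.
\end{lemma}

\begin{proof}
For $r\in\m$ commuting with $K$, put $N(r)=\bigcup_n\Ann\{r^n\}$. By
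Lemma~\ref{lem-ann}(a), this is one of the annihilators $\Ann\{r^n\}$,
and we can choose $u$ with $N(u)$ minimal. It suffices to prove that
$N(u)=0$.

Suppose not. By Lemma~\ref{lem-ann}(b) and (c), some $r\in\m$ is not
nilpotent on $N(u)$. It is a root of the polynomial $\prod(t-r')$, where
$r'$ runs over the $K$-orbit of $r$. The non-leading coefficients lie in
$\m$ and commute with $K$. One of them, say $s$, is not nilpotent on
$N(u)$. So $N_0=N(u)\cap N(s)$ is a proper subspace of $N(u)$.

Put $u_n=u+s^n$ for $n\geq1$. Then $N_0\subseteq N(u_n)$. For $i<n$, the
operator $u_i-u_n=s^i(1-s^{n-i})$ is nilpotent on $N(u_i)\cap N(u_n)$.
Hence so are $s$ and $u$, and $N(u_i)\cap N(u_n)=N_0$. It follows that
$u_1,\dots,u_{n-1}$ are injective on $N(u_n)/N_0$.

The increasing chain of the $N(u_1\cdots u_n)$ is eventually constant. So
for large $n$, the product $u_1\cdots u_{n-1}$ is nilpotent on $N(u_n)$.
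Thus $N(u_n)=N_0$, against the minimality of $N(u)$.
\end{proof}

Every non-zero polynomial in $u$ is a non-zero scalar multiple of some
$u^a(1-r)$ with $r\in\m$, so it is injective on each $E_v$. In
particular, $u$ is transcendental over $\Fp$. Put $\mathbb K=\Fp(u)$ and
$E_{\mathbb K}=\mathbb K\otimes_{\Fp[u]}E$.

\begin{lemma}\label{lem-W}
There is a finite-dimensional $\mathbb K$-subspace $W$ of $E_{\mathbb K}$
such that:
\begin{enumerate}
\item[(a)] every element of $\bar\Lambda$ commuting with $u$ preserves
$W$;
\item[(b)] if $r$ lies in the linear span of $\Delta$, commutes with $u$
and kills $W$, then $r=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a $\mathbb K$-subspace $W$ \emph{large} if for each
$\xi\in E_{\mathbb K}$ there is a subgroup $K'$ of finite index in $K$
with $k\xi-\xi\in W$ for all $k\in K'$. The intersection of two large
subspaces is large.

Take $E'$ as in Lemma~\ref{lem-module}(c). The $K$-module $uE'$ is
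finitely generated, so its image in $E/E'$ is finite. Hence
$uE'\subseteq E'+F$ for a finite subspace $F$ of $J$. Then
$E''=E'+\Fp[u]F$ is an $\Fp[u]$-module, and
\[E''\cap J=(E'\cap J)+\Fp[u]F\]
is finitely generated over $\Fp[u]$. By~\eqref{eq-deep}, $E/J$ is a
torsion $\Fp[u]$-module. So $\mathbb K\otimes E''$ has finite dimension.
It is large, because $K$ has finite orbits on $E/E'$. There is therefore
a smallest large subspace $W$, and it has finite dimension. Since $K$ is
commensurated, $W$ satisfies (a).

Let $r$ be as in (b), and let $\xi\in E_v$. By
Proposition~\ref{prop-quot}(c), some subgroup $K'$ of finite index in $K$
commutes with $r$ and fixes $\xi$ modulo $W$. Then $K'$ fixes $r\xi$ in
$E_{\mathbb K}$. As $K'$ is finitely generated, it fixes $\eta=f(u)r\xi$
in $E$ itself, for some non-zero polynomial $f$. Thus $\eta\in E_{kv}$
for all $k\in K'$. There is an $n$ such that every vertex of $\bar T$ is
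within distance $n$ of the orbit $K'v$. By~\eqref{eq-deep} and
Lemma~\ref{lem-module}(a), $u^n\eta=0$. Since $u^nf(u)$ is injective on
$E_v$, we get $r\xi=0$. This holds for all $v$, so $r=0$.
\end{proof}

\begin{proposition}\label{prop-abelian}
The group $G$ has a subgroup $G_1$ of finite index such that
$[G_1,G_1]\cap C$ has finite exponent.
\end{proposition}

\begin{proof}
We may assume that $\Delta_0$ is infinite. By Lemma~\ref{lem-W}, $\R$
acts faithfully on $W$. So $\R$ embeds in $\mathbb K\otimes_{\Fp[u]}\R$,
which has finite dimension over $\mathbb K$. This algebra is reduced by
Lemma~\ref{lem-ann}, so it is a finite product of global function fields.
It is the total ring of fractions of $\R$. A global function field has
finitely many automorphisms, so $\Aut(\R)$ is finite.

Hence a subgroup $G_0$ of finite index in $G$ commutes with $u$, and acts
$\mathbb K$-linearly on $W$. Suppose that $c\in G_0\cap C$ acts trivially
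on $W$. Then it acts trivially on $E$, by Lemma~\ref{lem-W}(b) with
$r=c-1$. So $c^p=1$.

By the Lie--Kolchin--Mal'cev theorem~\cite{Rob}, a virtually solvable
linear group has a subgroup of finite index which is triangularizable
over the algebraic closure. So $G_0$ has a subgroup $G_1$ of finite index
such that $[G_1,G_1]$ is unipotent on $W$. In characteristic $p$, a
unipotent group has finite exponent, and the result follows.
\end{proof}

\section{Main result}\label{sec-main}

Theorem~\ref{thm-kli} becomes false if ``nilpotent'' is replaced by
``solvable'', as the lamplighter groups show. The statement which holds
for solvable groups is the following.

\begin{theorem}\label{thm-main}
A virtually solvable group generated by a bireversible Mealy automaton
has a locally finite normal subgroup of finite exponent with a virtually
abelian quotient.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-dict}, such a group $G$ is the group of a pair, of
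degree $d$ say. We show by induction on $d$ that $G$ has a subgroup of
finite index whose derived subgroup has finite exponent. This is clear if
$G=1$, and in particular if $d=1$.

Let $G\neq1$. There are a non-trivial compatible subgroup $J$, with
saturation $C$, and a subgroup $G_1$ of finite index, such that
$[G_1,G_1]\cap C$ has finite exponent. This follows from
Proposition~\ref{prop-finite} if $G$ has a non-trivial finite normal
subgroup, and from Propositions~\ref{prop-exists} and~\ref{prop-abelian}
otherwise.

By Proposition~\ref{prop-quot}(b), the induction hypothesis applies to
$G/C$. So $G$ has a subgroup $G_2$ of finite index such that
$[G_2,G_2]C/C$ has finite exponent. Let $G_3$ be the normal core of
$G_1\cap G_2$. Then $N=[G_3,G_3]$ has finite exponent, which completes
the induction.

The subgroup $N$ is normal in $G$, and $G/N$ is virtually abelian.
Finally, $N$ is locally finite, as is every virtually solvable torsion
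group.
\end{proof}

When the group is infinite, both terms of the extension are infinite.

\begin{corollary}
An infinite virtually solvable bireversible group has a subgroup of
finite index which is an extension of an infinite locally finite group of
finite exponent by $\Z^r$, for some $r\geq1$.
\end{corollary}

\begin{proof}
Take $N$ as in Theorem~\ref{thm-main}. If $G/N$ were finite, $G$ would be
locally finite and finitely generated, hence finite. If $N$ were finite,
its centralizer would have finite index and be virtually nilpotent, so
$G$ would be finite by Theorem~\ref{thm-kli}.
\end{proof}

Every value of $r$ occurs among the examples of Caprace and
Vast~\cite{CV}.

The conclusion of Theorem~\ref{thm-main} passes to subgroups and to
quotients. This gives the following test.

\begin{corollary}
Every torsion-free quotient of a subgroup of a virtually solvable
bireversible group is finitely generated and virtually abelian.
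\end{corollary}

Thus a solvable group is not bireversible if one of its subgroups maps
onto $\Z\wr\Z$, onto the integral Heisenberg group, or onto a
Baumslag--Solitar group $\mathrm{BS}(1,n)$ with $n\geq2$.

\end{document}
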